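\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\eqxi}{\overset{\xi}{=}}

\title{\bf A short proof of the dimension threshold for unique FKPP steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rossi and Tough recently proved that a Fisher-KPP equation with absorption of order $u^{1+\ell}$, posed on an arbitrary domain of $\R^d$ with Dirichlet conditions, has at most one positive, bounded steady state, and none at criticality, provided that $d\leq 2+\frac4\ell$. They also showed that this bound cannot be improved. We give a short, self-contained proof of these results. Uniqueness and non-existence both follow from one Caccioppoli inequality and a logarithmic cut-off, and the irregular boundary is handled by the choice of test function. Above the threshold, two explicit functions produce a continuum of steady states in the whole space. The same two functions yield a deterministic perforated domain, in each dimension $d\geq7$, on which $\Delta u+u-u^2=0$ has a continuum of positive, bounded solutions at criticality.
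\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper is about the number of positive, bounded solutions of
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
Lu+f(x,u)=0, & x\in D,\\[3pt]
u\eqxi0, & x\in\partial D,
\end{array}\right.
\qquad\text{where}\quad Lu:=\partial_i(a_{ij}(x)\partial_ju),
\end{equation}
when $f$ is of KPP type. The set $D$ may be unbounded and its boundary is arbitrary. The symbol $\eqxi$ denotes the relaxed Dirichlet condition of \cite{BNV,RT}, which is recalled in Section~\ref{sec:boundary} and is void if $D=\R^d$.

Berestycki and Graham \cite{BG} conjectured that uniqueness always holds for strong-KPP reactions. Rossi and Tough \cite{RT} discovered that the answer on general domains depends on the dimension, and located the threshold. Our purpose is to give a much shorter proof of their theorem, in the same generality.

\begin{assum}\label{assum}
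The set $D\subseteq\R^d$ is non-empty, open and connected. The matrix $A=(a_{ij})$ is symmetric, bounded, uniformly elliptic and of class $C^1$ in $D$. The functions $f$ and $\partial_sf$ are continuous on $D\times[0,\infty)$, and $\partial_sf$ is bounded on $D\times[0,S']$ for each $S'>0$. Finally, $f(\cdot,0)\equiv0$, and there is $S>0$ such that $\sup_{x\in D}f(x,s)<0$ whenever $s>S$.
\end{assum}

Bounded weak solutions then lie in $W^{2,p}_\loc(D)$ for every $p<\infty$, hence in $C^1(D)$. For $c\in L^\infty(D)$, the generalised principal eigenvalue of \cite{BNV} is
\begin{equation}\label{eq:lambda}
\lambda(-(L+c)):=\sup\big\{\lambda\in\R:\ -(L+c)\vp\geq\lambda\vp\ \text{ for some positive }\vp\in W^{2,d}_\loc(D)\big\}.
\end{equation}
We write $\Lc:=L+\partial_sf(x,0)$, and we call the case $\lambda(-\Lc)=0$ critical.

\subsection{The dimension threshold}

Let $\ell>0$. The two hypotheses on the reaction are that, for some $\sigma>0$,
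\begin{equation}\label{eq:H1}
f(x,s)\leq\partial_sf(x,0)s-\sigma s^{1+\ell}\qquad\text{for }x\in D,\ s>0,
\end{equation}
and the stronger condition that, for some $\sigma>0$,
\begin{equation}\label{eq:H2}
\frac{f(x,s_1)}{s_1}-\frac{f(x,s_2)}{s_2}\geq\sigma(s_2-s_1)^\ell\qquad\text{for }x\in D,\ 0<s_1<s_2.
\end{equation}
The following are Theorems 1.3 and 1.5 of \cite{RT}.

\begin{theo}\label{thm:existence}
Let Assumption~\ref{assum} and \eqref{eq:H1} hold, with $d\leq2+\frac4\ell$. Then the condition $\lambda(-\Lc)<0$ is necessary and sufficient for \eqref{eq:main} to have a positive, bounded solution.
\end{theo}

\begin{theo}\label{thm:uniqueness}
Let Assumption~\ref{assum} and \eqref{eq:H2} hold, with $d\leq2+\frac4\ell$. Then any two positive, bounded solutions of \eqref{eq:main} coincide.
\end{theo}

For $f(x,s)=c(x)s-s^2$ the restriction reads $d\leq6$. It cannot be relaxed, by the next result, which is Theorem 1.7 of \cite{RT}.

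\begin{theo}\label{thm:whole}
Let $\ell>0$ and $d>2+\frac4\ell$. There is a smooth, positive, bounded, radial function $c$ on $\R^d$ with $\lambda(-(\Delta+c))=0$ for which
\begin{equation}\label{eq:whole}
\Delta u+c(x)u-u^{1+\ell}=0,\qquad x\in\R^d,
\end{equation}
has a continuum of positive, bounded, radial solutions.
\end{theo}

The inhomogeneity can be moved from the equation to the domain.

\begin{theo}\label{thm:holes}
Let $\ell>0$ and $d>2+\frac4\ell$. There is a domain $D\subset\R^d$, whose complement is a locally finite union of disjoint closed balls, such that $\lambda(-(\Delta+1))=0$ on $D$ and
\begin{equation}\label{eq:holes}
\Delta u+u-u^{1+\ell}=0\quad\text{in }D,\qquad u=0\quad\text{on }\partial D,
\end{equation}
has a continuum of positive, bounded solutions, continuous up to the boundary.
\end{theo}

The case $\ell=1$ implies Theorem 1.8 of \cite{RT}, where a locally analytic domain with at least two solutions is obtained by a random construction. As there, the radii of the balls tend to zero, so the domain does not have the uniform smoothness assumed in \cite{BG}. The paper \cite{RT} contains further results that we do not revisit, including finer asymptotics for Hardy potentials, examples with $\lambda(-\Lc)<0$, weaker hypotheses for $d\leq2$ or bounded $D$, and applications to the evolution equation and to branching Brownian motion.

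\subsection{Overview of the literature}

On bounded domains, uniqueness goes back to Rabinowitz \cite{Rab}; see also Brezis and Oswald \cite{BO}. On unbounded domains it was obtained under spectral conditions at infinity by Berestycki, Hamel and Rossi \cite{BHR} and by Berestycki and Graham \cite{BG}. For reactions that are merely positive, the role of the geometry is studied in the recent papers \cite{Ji,JW}. Brandolini, Rigoli and Setti \cite{BRS} and Pigola, Rigoli and Setti \cite{PRS} treated the logistic equation on complete manifolds, and obtained non-existence and uniqueness under integrability or volume growth conditions. On the linear side, Nordmann \cite{Nord} proved a maximum principle at criticality for smooth domains of quadratic volume growth, building on the Liouville theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN}.

The only earlier proof of Theorems~\ref{thm:existence} and~\ref{thm:uniqueness} that we know is that of \cite{RT}. It approximates the solution by solving linear Dirichlet problems, with a Feynman-Kac estimate at the boundary, and divides the approximations by principal eigenfunctions. The energy of the quotient is then shown to be small, through a choice of doubling radii and a pigeonhole argument, and two compactness arguments lead to a contradiction. Bounded domains are treated separately, and uniqueness goes through a maximal solution constructed by the parabolic flow.

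None of these steps is needed below. We keep two ideas from that proof: the potential $f(x,u)/u$, which reduces uniqueness to non-existence, and the use of H\"older's inequality to compare $L^2$ and $L^{2+\ell}$ norms. The other tools are classical. A positive supersolution makes the quadratic form non-negative (see e.g.\ \cite{FCS,PRS}). Testing such a form with a solution times a cut-off is standard for stable solutions, as in Farina \cite{Far}. Taking a power of the cut-off is the nonlinear capacity method of Baras and Pierre \cite{BP} and Mitidieri and Pohozaev \cite{MP}. What we add is the observation that these tools suffice, together with the test function \eqref{eq:test}, which makes them available on an arbitrary domain.

For the counterexamples, the use of a Hardy-type potential, of barriers made of two powers, and of small holes that imitate the potential, is due to \cite{RT}. That many small holes act as a potential is well known in homogenisation \cite{RaTa,CM}. We choose the potential so that the barriers are valid in the whole space without gluing. We then transfer them to the perforated domain by an explicit formula, which replaces the Poisson point process and the coupling of branching Brownian motions in \cite{RT}.

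\subsection*{Overview of the paper}

Section~\ref{sec:prelim} recalls the boundary condition and the standard construction of a solution when $\lambda(-\Lc)<0$. Theorems~\ref{thm:existence} and~\ref{thm:uniqueness} are proved in Section~\ref{sec:liouville}, Theorem~\ref{thm:whole} in Section~\ref{sec:whole}, and Theorem~\ref{thm:holes} in Section~\ref{sec:holes}. We use only textbook elliptic theory, namely maximum principles, Harnack's inequality and $W^{2,p}$ estimates \cite{GT}.

\section{Preliminaries}\label{sec:prelim}

We write $B_R:=\{|x|<R\}$, $w_+:=\max(w,0)$ and $|p|_A^2:=p\cdot A(x)p$. We fix smooth, bounded, connected open sets $D_n$ with $\overline{D_n}\subset D_{n+1}$ and $\bigcup_nD_n=D$.

\subsection{The boundary condition}\label{sec:boundary}

Let $\xi_n\in C^1(\overline{D_n})$ solve
\[
(1-L)\xi_n=1\quad\text{in }D_n,\qquad \xi_n=0\quad\text{on }\partial D_n,
\]
and extend it by zero. By the maximum principle, $0\leq\xi_n\leq\xi_{n+1}\leq1$, and $\xi_n$ lies below every non-negative solution of $(1-L)\xi=1$ in $D$. By interior estimates, $\xi:=\lim_n\xi_n$ is therefore the minimal such solution, and it is positive and $C^1$ in $D$. This is the barrier function of \cite[Section 2.1]{RT}.

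\begin{defin}
We write $u\eqxi0$ on $\partial D$ if $u(x_k)\to0$ along every bounded sequence $(x_k)$ in $D$ for which $\xi(x_k)\to0$.
\end{defin}

Such a sequence can accumulate only on $\partial D$, so a function that vanishes continuously on $\partial D$ satisfies $u\eqxi0$. We use the definition in the following form. If $w$ is bounded and $w_+\eqxi0$, then for all $\e,R>0$ there is $M>0$ such that
\begin{equation}\label{eq:barrier}
w\leq\e+M\xi\qquad\text{in }D\cap B_R.
\end{equation}
Otherwise there would be points $x_k\in D\cap B_R$ with $w(x_k)>\e+k\xi(x_k)$. This forces $\xi(x_k)\to0$, while $w(x_k)>\e$.

\subsection{Sub- and supersolutions}

We recall the method of monotone iteration \cite{Sat}.

\begin{lem}\label{lem:monotone}
Let $\Omega\subseteq D$ be a bounded Lipschitz domain. Let $0\leq\underline u\leq\overline u$ be Lipschitz functions on $\overline\Omega$ which are, respectively, a weak subsolution and a weak supersolution of $Lu+f(x,u)=0$ in $\Omega$. Then there is a weak solution $u$ with $\underline u\leq u\leq\overline u$ and $u-\underline u\in H^1_0(\Omega)$. It can be taken radial if $L=\Delta$ and $\Omega$, $f(\cdot,s)$ and $\underline u$ are radial.
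\end{lem}

\begin{proof}
Choose $N>0$ such that $s\mapsto Ns+f(x,s)$ is non-decreasing on $[0,\max\overline u]$. Starting from $u^0=\underline u$, solve $(N-L)u^{k+1}=Nu^k+f(x,u^k)$ with $u^{k+1}-\underline u\in H^1_0(\Omega)$. The weak maximum principle gives $u^k\leq u^{k+1}\leq\overline u$. The sequence is bounded in $H^1(\Omega)$, and its limit is a solution. Each step preserves radial symmetry.
\end{proof}

The next statement is also standard; compare \cite{BG,BHR,BRS,RT}.

\begin{prop}\label{prop:existence}
Under Assumption~\ref{assum}, if $\lambda(-\Lc)<0$ then \eqref{eq:main} has a positive, bounded solution.
\end{prop}

\begin{proof}
Let $(\lambda_n,\vp_n)$ be the principal Dirichlet eigenpair of $-\Lc$ in $D_n$, with $\vp_n=1$ at a fixed point of $D_1$. The $\lambda_n$ decrease. If they were all non-negative, Harnack's inequality and interior estimates would give a subsequential limit $\vp>0$ with $-\Lc\vp\geq0$ in $D$, contrary to $\lambda(-\Lc)<0$. So $\lambda_m<0$ for some $m$.

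As $s\to0$, $f(x,s)/s\to\partial_sf(x,0)$ uniformly on $\overline{D_m}$. Hence, for small $\e>0$, the function $\e\vp_m$ extended by zero is a weak subsolution lying below the supersolution $S$. For $n\geq m$, Lemma~\ref{lem:monotone} gives a solution $u_n$ in $D_n$ which vanishes on $\partial D_n$ and satisfies $\e\vp_m\leq u_n\leq S$. Now $(1-L)u_n=u_n+f(x,u_n)$ is bounded by a constant $M$ independent of $n$, so $u_n\leq M\xi_n\leq M\xi$. By interior estimates, a subsequence converges to a solution $u$ in $D$ with $\e\vp_m\leq u\leq M\xi$. Thus $u$ is bounded and $u\eqxi0$, and $u>0$ by the strong maximum principle.
\end{proof}

\section{Liouville results}\label{sec:liouville}

Both non-existence and uniqueness come from the following maximum principle, in which $w$ may change sign.

\begin{theo}\label{thm:liouville}
Let $D$ and $A$ be as in Assumption~\ref{assum}, and let $c\in L^\infty(D)$ satisfy $\lambda(-(L+c))\geq0$. Let $w\in C^1(D)\cap H^2_\loc(D)$ be bounded, with $w_+\eqxi0$ on $\partial D$, and suppose that for some $\sigma,\ell>0$,
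\begin{equation}\label{eq:sub}
(L+c)w\geq\sigma w^{1+\ell}\qquad\text{a.e.\ in }\{w>0\}.
\end{equation}
If $d\leq q:=2+\frac4\ell$, then $w\leq0$ in $D$.
\end{theo}

\subsection{Proof of Theorem \ref{thm:liouville}}

There are three steps.
\begin{enumerate}
\item The quadratic form of $-(L+c)$ is non-negative.
\item Applying this to a truncation of $w$ gives a Caccioppoli inequality.
\item H\"older's inequality and a logarithmic cut-off then give $w_+\equiv0$.
\end{enumerate}

\subsubsection*{Step 1}

Let $\eta$ be Lipschitz with compact support in $D$, and let $\tau>0$. By \eqref{eq:lambda} there is a positive $\vp\in W^{2,d}_\loc(D)\subset C(D)\cap H^1_\loc(D)$ with $(c-\tau)\vp\leq-L\vp$. Multiplying by $\eta^2/\vp$ and integrating by parts,
\[
\int_D(c-\tau)\eta^2\leq\int_D\nabla\Big(\frac{\eta^2}{\vp}\Big)\cdot A\nabla\vp
=\int_D|\nabla\eta|_A^2-\int_D\Big|\nabla\eta-\frac\eta\vp\nabla\vp\Big|_A^2.
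\]
We drop the last integral and let $\tau\to0$, to obtain
\begin{equation}\label{eq:form}
\int_Dc\eta^2\leq\int_D|\nabla\eta|_A^2.
\end{equation}

\subsubsection*{Step 2}

We claim that every Lipschitz function $\chi$ with compact support in $\R^d$ satisfies
\begin{equation}\label{eq:cacc}
\sigma\int_D\chi^2w_+^{2+\ell}\leq\int_Dw_+^2|\nabla\chi|_A^2.
\end{equation}
Fix $\e>0$ and a ball $B_R$ containing the support of $\chi$. Take $M$ from \eqref{eq:barrier}, and set
\begin{equation}\label{eq:test}
b_n:=\e+M(\xi-\xi_n),\qquad z_n:=(w-b_n)_+.
\end{equation}
Outside $D_n$ we have $\xi_n=0$, so \eqref{eq:barrier} shows that the Lipschitz function $\chi z_n$ vanishes there. Inside $D_n$ we have $Lb_n=M(\xi-\xi_n)\leq b_n$, and $b_n>0$. Hence, with $C_0:=1+\|c\|_\infty$,
\[
\sigma z_n^{1+\ell}-C_0b_n\leq(L+c)(w-b_n)\qquad\text{a.e.\ in }D_n\cap\{z_n>0\}.
\]
We multiply by $\chi^2z_n\in H^1_0(D_n)$, integrate by parts, and use \eqref{eq:form} with $\eta=\chi z_n$:
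\begin{align*}
\int_D\chi^2\big(\sigma z_n^{2+\ell}-C_0b_nz_n\big)
&\leq\int_D\Big(c\chi^2z_n^2-\nabla(\chi^2z_n)\cdot A\nabla z_n\Big)\\
&=\int_D\Big(c(\chi z_n)^2-|\nabla(\chi z_n)|_A^2+z_n^2|\nabla\chi|_A^2\Big)
\leq\int_Dw_+^2|\nabla\chi|_A^2.
\end{align*}
As $n\to\infty$, $b_n$ decreases to $\e$. By dominated convergence, the left-hand side tends to
\[
\int_D\chi^2\big(\sigma(w-\e)_+^{2+\ell}-C_0\e(w-\e)_+\big).
\]
Letting $\e\to0$ proves \eqref{eq:cacc}.

\subsubsection*{Step 3}

Let $\zeta\geq0$ be Lipschitz with compact support in $\R^d$, and put $I:=\int_D\zeta^qw_+^{2+\ell}<\infty$. We take $\chi=\zeta^{q/2}$ in \eqref{eq:cacc}. Since $\frac{2q}{q-2}=2+\ell$, H\"older's inequality gives
\[
I\leq C\int_Dw_+^2\zeta^{q-2}|\nabla\zeta|^2\leq C\,I^{1-\frac2q}\Big(\int_D|\nabla\zeta|^q\Big)^{\frac2q},
\]
where $C$ depends only on $\sigma$, $\ell$ and $\|A\|_\infty$. Therefore
\begin{equation}\label{eq:capacity}
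\int_D\zeta^qw_+^{2+\ell}\leq C^{q/2}\int_D|\nabla\zeta|^q.
\end{equation}
For $R>1$, let $\zeta$ equal $1$ on $B_R$, $2-\log|x|/\log R$ on $B_{R^2}\setminus B_R$, and $0$ elsewhere. As $d\leq q$, we get, with $C'$ independent of $R$,
\[
\int_{D\cap B_R}w_+^{2+\ell}\leq\frac{C'}{(\log R)^q}\int_R^{R^2}r^{d-1-q}\,dr\leq\frac{C'}{(\log R)^{q-1}}.
\]
Letting $R\to\infty$ yields $w_+\equiv0$.\qed

\subsection{Proof of Theorems \ref{thm:existence} and \ref{thm:uniqueness}}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Sufficiency is Proposition~\ref{prop:existence}. If $\lambda(-\Lc)\geq0$, then by \eqref{eq:H1} a positive, bounded solution would satisfy the hypotheses of Theorem~\ref{thm:liouville} with $c=\partial_sf(\cdot,0)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Let $u,v$ be positive, bounded solutions, and set $c:=f(x,u)/u\in L^\infty(D)$. Taking $\vp=u$ in \eqref{eq:lambda} shows that $\lambda(-(L+c))\geq0$. Where $w:=v-u$ is positive, \eqref{eq:H2} gives
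\[
(L+c)w=(L+c)v=v\Big(\frac{f(x,u)}{u}-\frac{f(x,v)}{v}\Big)\geq\sigma vw^\ell\geq\sigma w^{1+\ell}.
\]
Also $w_+\eqxi0$, because $w_+\leq v$. Theorem~\ref{thm:liouville} yields $v\leq u$, and by symmetry $u=v$.
\end{proof}

\begin{rmk}\label{rmk:consequences}
We record three by-products.
\begin{enumerate}
\item[(a)] Inequality \eqref{eq:capacity} holds in every dimension, and $d\leq q$ is the condition for balls to have zero $q$-capacity in $\R^d$. It can be replaced by $|D\cap B_R|=O(R^q)$, as in \cite[Remark 1.4]{RT}. Indeed, $B_{R^2}\setminus B_R$ is covered by $O(\log R)$ dyadic annuli, and each then contributes $O(1)$ to $\int_D|x|^{-q}$.

\item[(b)] In any dimension, if $w$ is positive and bounded, $w\eqxi0$ and $(L+c)w\geq0$, then $\lambda(-(L+c))\leq0$; compare \cite{BR,Nord}. Otherwise $\lambda(-(L+c+\tau))\geq0$ for some $\tau>0$, and $(L+c+\tau)w\geq\tau w\geq\sigma w^{1+\ell}$ for any $\ell>0$ and a suitable $\sigma>0$. For $\ell$ small, this contradicts Theorem~\ref{thm:liouville}.

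\item[(c)] Conditions \eqref{eq:H1} and \eqref{eq:H2} are needed only up to the level $S$. Indeed, let $u$ be a positive, bounded solution and let $S'>S$. Since $s\mapsto\sup_xf(x,s)$ is continuous, $Lu$ is bounded below by a positive constant on $\{u>S'\}$. Theorem~\ref{thm:liouville} with $c=0$, $w=u-S'$ and $\ell$ small gives $u\leq S'$. Hence $u\leq S$.
\end{enumerate}
\end{rmk}

\section{Non-uniqueness above the threshold}\label{sec:whole}

From now on $L=\Delta$ and $d>2+\frac4\ell$. We set
\[
\beta:=\frac{d-2}{2},\qquad\alpha:=\frac{\beta+2}{1+\ell},\qquad\kappa:=(\beta-\alpha)^2.
\]
The condition on $d$ says exactly that $\alpha<\beta$. With $\rho:=1+|x|^2$, differentiation gives
\[
-\Delta\rho^{-a/2}=V_a\,\rho^{-a/2},\qquad V_a:=\frac{a(2\beta-a)}{\rho}+\frac{a(a+2)}{\rho^2}.
\]
We define
\[
c:=V_\alpha,\qquad\phi:=\rho^{-\alpha/2},\qquad\psi:=\rho^{-\beta/2}.
\]
The potential $c$ is smooth, positive, bounded and radial. Moreover $0<\psi\leq\phi\leq1$, and $\psi/\phi\to0$ at infinity. Since $V_\beta-V_\alpha\geq\kappa/\rho$ and $\psi/\rho=\phi^{1+\ell}$, we have
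\begin{equation}\label{eq:pair}
(\Delta+c)\phi=0,\qquad(\Delta+c)\psi\leq-\kappa\phi^{1+\ell}\qquad\text{in }\R^d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:whole}]
Let $0<t\leq\kappa^{1/\ell}$. By \eqref{eq:pair}, $t\phi$ is a supersolution of \eqref{eq:whole}. The function $t(\phi-\psi)$ is a subsolution, because
\[
(\Delta+c)\,t(\phi-\psi)\geq t\kappa\phi^{1+\ell}\geq\big(t(\phi-\psi)\big)^{1+\ell}.
\]
Applying Lemma~\ref{lem:monotone} in $B_n$ and passing to a subsequential limit, we obtain a radial solution $u_t$ with $t(\phi-\psi)\leq u_t\leq t\phi$. Then $u_t/\phi\to t$ at infinity, so the $u_t$ are distinct, and they are positive by the strong maximum principle. Finally, taking $\vp=\phi$ in \eqref{eq:lambda} gives $\lambda(-(\Delta+c))\geq0$, and Remark~\ref{rmk:consequences}(b) with $w=\phi$ gives equality.
\end{proof}

\section{A homogeneous counterexample}\label{sec:holes}

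We now prove Theorem~\ref{thm:holes}, keeping the notation of Section~\ref{sec:whole}. Set
\[
\Lambda:=1+\sup c,\qquad\mu:=\Lambda-c\in[1,\Lambda],\qquad E:=\phi^{1+\ell}.
\]
It suffices to prove the theorem for the equation
\begin{equation}\label{eq:Lambda}
\Delta u+\Lambda u-u^{1+\ell}=0,
\end{equation}
with $\Delta+\Lambda$ in place of $\Delta+1$, since $\Lambda^{-1/\ell}u(x/\sqrt\Lambda)$ then solves \eqref{eq:holes} in the dilated domain. We shall remove small balls whose capacity per unit volume is about $\mu$, so that $\Delta+\Lambda$ behaves like $\Delta+c$.

Below, $\e\in(0,1)$ is a small parameter, and constants $C,C_1$ depend only on $d$ and $\ell$. Each $U\in\{\phi,\psi,E\}$ is a power of $\rho$, so it satisfies $|\nabla U|+|\Delta U|\leq CU$. In particular, its values at two points a bounded distance apart are comparable.

\subsection{The domain}

As $d\geq3$, the operator $-(\Delta+\Lambda)$ has the real, radial fundamental solution
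\[
-\frac14\Big(\frac{\sqrt\Lambda}{2\pi|x|}\Big)^{\beta}Y_\beta\big(\sqrt\Lambda\,|x|\big),
\]
where $Y_\beta$ is the Bessel function of the second kind. At the origin, this function and its radial derivative are asymptotic to those of the Newtonian kernel. We multiply it by a smooth, radially non-increasing cut-off which equals $1$ near $0$ and has small support. The result is a radially non-increasing function $K\geq0$, supported in $B_1$, smooth away from $0$ and tending to $+\infty$ at $0$, such that
\begin{equation}\label{eq:K}
K\leq C|x|^{2-d},\qquad|\nabla K|\leq C|x|^{1-d},\qquad(\Delta+\Lambda)K=k-\delta_0\quad\text{with }k\in C_c^\infty(B_1).
\end{equation}

For each $\nu\in\Z^d$, divide $\nu+[0,1)^d$ into finitely many congruent half-open cubes of side at most $\e\phi(\nu)^\ell$. Enumerate all the resulting cubes as $Q_j$, with centres $x_j$ and sides $h_j\leq\e$. Then
\begin{equation}\label{eq:mesh}
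h_j\phi(y)\leq C\e E(x)\qquad\text{if }y\in Q_j\text{ and }|x-y|\leq1+\sqrt d.
\end{equation}
We define
\[
\theta(x):=K(x-x_j)\int_{Q_j}\mu\quad\text{for }x\in Q_j,\qquad D:=\{\theta<1\}.
\]
By \eqref{eq:K},
\begin{equation}\label{eq:theta}
\theta(x)\leq Ch_j^2\qquad\text{if }x\in Q_j\text{ and }|x-x_j|\geq h_j/4.
\end{equation}
So, for $\e$ small, $Q_j\setminus D$ is a closed ball centred at $x_j$, of radius in $(0,h_j/4)$. These balls are disjoint and form a locally finite family. Hence $D$ is open and connected, with $0\leq\theta<1$ in $D$ and $\theta=1$ on $\partial D$.

\begin{lem}\label{lem:corrector}
For $U\in\{\phi,\psi\}$, the function
\[
U^\sharp(x):=U(x)+\sum_j\int_{Q_j}\big[K(x-y)-K(x-x_j)\big]\mu(y)U(y)\,dy
\]
is smooth on $\overline D$, and satisfies there
\[
\big|(\Delta+\Lambda)U^\sharp-(\Delta+c)U\big|\leq C_1\e E,\qquad\big|U^\sharp-(1-\theta)U\big|\leq C_1\e E.
\]
\end{lem}

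\begin{proof}
The sum equals $K*(\mu U)$ minus a locally finite combination of the functions $K(\cdot-x_j)$. So it is smooth away from the points $x_j$, and by \eqref{eq:K},
\[
(\Delta+\Lambda)U^\sharp-(\Delta+c)U=\sum_j\int_{Q_j}\big[k(x-y)-k(x-x_j)\big]\mu(y)U(y)\,dy\qquad\text{on }\overline D.
\]
In both sums, the integrands vanish unless $|x-y|\leq1+\sqrt d$. Since $|k(x-y)-k(x-x_j)|\leq Ch_j$ and $\mu U\leq\Lambda\phi$, the first estimate follows from \eqref{eq:mesh}.

For the second, let $x\in Q_i\cap\overline D$. If $j\neq i$ and $y\in Q_j$, then
\[
|K(x-y)-K(x-x_j)|\leq Ch_j|x-y|^{1-d}.
\]
When $|x-y|\geq\sqrt d\,h_j$, this follows from the mean value theorem, because $|y-x_j|\leq|x-y|/2$. When $|x-y|<\sqrt d\,h_j$, we use $|x-x_j|\geq h_j/2$ to see that each of the two terms is at most $C|x-y|^{2-d}\leq Ch_j|x-y|^{1-d}$. Likewise, $K(x-y)\leq Ch_i|x-y|^{1-d}$ for $y\in Q_i$. As $|x-y|^{1-d}$ is locally integrable, \eqref{eq:mesh} gives
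\[
\Big|U^\sharp(x)-U(x)+K(x-x_i)\int_{Q_i}\mu U\Big|\leq C\e E(x).
\]
Finally, $K(x-x_i)\int_{Q_i}\mu U$ differs from $\theta(x)U(x)$ by at most
\[
\theta(x)\sup_{y\in Q_i}|U(y)-U(x)|\leq Ch_i\phi(x)\leq C\e E(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:holes}}

Consider the bounded functions
\[
v^\pm:=\phi^\sharp\pm\big(\psi^\sharp+2C_1\e E\big).
\]
By Lemma~\ref{lem:corrector}, on $\overline D$ we have
\begin{equation}\label{eq:order}
v^-\leq(1-\theta)(\phi-\psi)\leq(1-\theta)(\phi+\psi)\leq v^+,\qquad\big|v^\pm-(1-\theta)(\phi\pm\psi)\big|\leq4C_1\e E.
\end{equation}
The same lemma and \eqref{eq:pair} give $\pm(\Delta+\Lambda)v^\pm\leq-(\kappa-C\e)E$. We fix $\e$ so small that
\begin{equation}\label{eq:signs}
(\Delta+\Lambda)v^+\leq0,\qquad(\Delta+\Lambda)v^-\geq\frac\kappa2\,\phi^{1+\ell}\qquad\text{in }D.
\end{equation}

Let $0<t\leq(\kappa/2)^{1/\ell}$. Then $\overline u:=tv^+$ is a supersolution of \eqref{eq:Lambda}. As $v^-\leq\phi$, the function $tv^-$ is a subsolution where it is positive, so $\underline u:=t\max(v^-,0)$ is a weak subsolution in $D$. By \eqref{eq:order}, $\underline u\leq\overline u$, and $\underline u=0$ on $\partial D$.

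We apply Lemma~\ref{lem:monotone} in $D\cap(-n,n)^d$, which is a cube with finitely many disjoint interior balls removed. By elliptic estimates, in the interior and up to each sphere, a subsequence of the resulting solutions converges locally uniformly on $\overline D$. The limit $u_t$ solves \eqref{eq:Lambda}, vanishes continuously on $\partial D$, and satisfies $\underline u\leq u_t\leq\overline u$.

Each $\nu\in\Z^d$ is a vertex of the cube $Q_j$ containing it, so \eqref{eq:theta} gives $\theta(\nu)\to0$ as $|\nu|\to\infty$. Since $\psi$ and $E$ are $o(\phi)$ at infinity, \eqref{eq:order} implies that
\[
u_t(\nu)/\phi(\nu)\to t\qquad\text{as }|\nu|\to\infty,\ \nu\in\Z^d.
\]
The $u_t$ are therefore distinct, and they are positive by the strong maximum principle. Lastly, $v^+>0$ in $D$, so \eqref{eq:signs} gives $\lambda(-(\Delta+\Lambda))\geq0$ on $D$. Equality follows from Remark~\ref{rmk:consequences}(b) with $w=u_t$.\qed

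\end{document}
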